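\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  {\normalparindent}{\z@}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Optimal bounds and equivariant thresholds]{Optimal Spacetime Bounds and Sharp Equivariant Thresholds for the Three-Dimensional Focusing Energy-Critical Schr\"odinger Equation}
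\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the three-dimensional focusing quintic Schr\"odinger equation, the largest scattering size at energy $\eps$ below the ground state is determined up to an error $O(\eps^{1/2}\log^2\eps)$. No symmetry is assumed, and for small $\eps$ the extremal solution is unique and radial. For data equivariant under any closed subgroup of $O(3)$, scattering is extended to the sharp threshold of the class, the solutions at that threshold are classified, and the logarithmic growth constant is identified. Every nontrivial character at least doubles the admissible energy.
\end{abstract}

\maketitle

\section{Introduction}
A scattering theorem below the ground state leaves two questions open. The first is quantitative: how large can the critical spacetime norm become near the threshold, and which solution makes it largest? The second concerns the range of energies. A symmetry such as oddness or a nonzero winding number prevents a solution from approaching a single ground state, so the true threshold of such data should be higher. This paper treats both questions for the energy-critical equation in three dimensions.

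\paragraph{The equation and its scattering size.}
The equation is
\begin{equation}\label{NLS}
 (i\partial_t+\Delta)u=-F(u),\qquad F(u):=|u|^4u,\qquad u(0)=u_0\in\dot H^1(\R^3).
\end{equation}
Put $A(f):=\|\nabla f\|_2^2$, $V(f):=\|f\|_6^6$ and $E:=A/2-V/6$. The ground state $W:=(1+|x|^2/3)^{-1/2}$ satisfies $A(W)=V(W)=3E(W)=G:=3^{3/2}\pi^2/4$. For a maximal strong solution, write
\[
 S_J(u):=\int_J\int_{\R^3}|u|^{10}\,dx\,dt,
\]
and let $S(u)$, $S_+(u)$, $S_-(u)$ be this size on the whole lifespan and on its positive and negative parts. Su and Zhao \cite{SZ} and Chung and Han \cite{CH} proved that $S(u)<\infty$ when $E(u_0)<E(W)$ and $A(u_0)<G$. The best possible bound in their theorem is
\[
 \Ll(\eps):=\sup\{S(u):E(u_0)\le E(W)-\eps,\ A(u_0)<G\}.
\]

Let $\omega$ be the positive eigenvalue of the flow linearized at $W$. Let $W^-$ be the solution of \cite{DM} that scatters backward and converges to $W$ forward, with its time origin fixed as in Lemma~\ref{stable}. Define
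\begin{equation}\label{constants}
 \kappa:=\frac{\|W\|_{10}^{10}}{\omega}=\frac{5G}{16\,\omega},\qquad
 c_*:=2\lim_{T\to\infty}\Bigl(S_{(-\infty,T]}(W^-)-T\|W\|_{10}^{10}\Bigr).
\end{equation}

\begin{theorem}\label{thmA}
The quantity $\Ll(\eps)$ is finite for $0<\eps\le E(W)$, and
\[
 \Ll(\eps)=\kappa\log\frac1\eps+c_*+O\bigl(\eps^{1/2}\log^2\eps\bigr)\qquad(\eps\downarrow0).
\]
For all small $\eps$, the supremum is attained by exactly one solution, up to phase, scaling, and translation in space and time. This solution has a representative whose datum is radial, real valued, and of energy $E(W)-\eps$.
\end{theorem}

In particular, every solution covered by \cite{SZ,CH} obeys
\[
 \|u\|_{L^{10}_{t,x}}^{10}\le\kappa\log\frac{E(W)}{E(W)-E(u_0)}+C
\]
with an absolute constant $C$, and $\kappa$ cannot be lowered.

\paragraph{Symmetry classes and their thresholds.}
Let $\Gamma\subset O(3)$ be a closed subgroup and $\chi:\Gamma\to\mathbb S^1$ a continuous character. Subgroups carry the restricted character, which is suppressed from the notation. Assume that
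\[
 X_\Gamma:=\{f\in\dot H^1:f(\gamma x)=\chi(\gamma)f(x)\text{ for all }\gamma\in\Gamma\}
\]
is not $\{0\}$, and set
\begin{gather*}
 G_\Gamma:=\inf_{f\in X_\Gamma\setminus\{0\}}\frac{A(f)^{3/2}}{V(f)^{1/2}},\qquad
 \M_\Gamma:=\{Q\in X_\Gamma:A(Q)=V(Q)=G_\Gamma\},\\
 \Pp_\Gamma:=\{f\in X_\Gamma:E(f)\le G_\Gamma/3,\ A(f)\le G_\Gamma\},\\
 \Ll_\Gamma(\eps):=\sup\{S(u):u_0\in\Pp_\Gamma,\ E(u_0)\le G_\Gamma/3-\eps\}.
\end{gather*}
The set $\M_\Gamma$ consists of stationary solutions and may be empty. We call $(H,Q)$ an \emph{extremal pair} if $H$ is the stabilizer of a point whose $\Gamma$-orbit has $k<\infty$ elements, $kG_H=G_\Gamma$, and $Q\in\M_H$. Such pairs always exist. The flow on $X_H$ linearized at $Q$ has exactly one positive eigenvalue $\omega(H,Q)$; see Lemmas~\ref{minimizing} and~\ref{spectral}.

\begin{theorem}\label{thmB}
Every solution with $u_0\in\Pp_\Gamma$ is global, and the following hold.
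\begin{enumerate}
\item If $E(u_0)<G_\Gamma/3$, or if $\M_\Gamma=\varnothing$, then $S(u)<\infty$ and $u$ scatters in both time directions.
\item Each $Q\in\M_\Gamma$ determines a solution $Q^-$ in $\Pp_\Gamma$ that scatters backward and converges exponentially to $Q$ forward. If $S(u)=\infty$, then either $u_0\in\M_\Gamma$, or $u$ is a time translate of some $Q^-$, or $\overline{u(-t)}$ has this form for the character $\bar\chi$.
\item The quantity $\Ll_\Gamma(\eps)$ is finite, and
\[
 \lim_{\eps\downarrow0}\frac{\Ll_\Gamma(\eps)}{\log(1/\eps)}
 =\kappa_\Gamma:=\max_{(H,Q)\ \mathrm{extremal}}\frac{[\Gamma:H]\,\|Q\|_{10}^{10}}{\omega(H,Q)}.
\]
\item The threshold is sharp: for every $G'>G_\Gamma$, some datum in $X_\Gamma$ with $E<G_\Gamma/3$ and $A<G'$ blows up in finite time.
\end{enumerate}
\end{theorem}

For the trivial group, $G_\Gamma=G$. The gain in other classes is explicit.

\begin{proposition}\label{values}
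\begin{enumerate}
\item If $\chi\not\equiv1$, then $G_\Gamma\ge2G$, and $\M_\Gamma=\varnothing$ in case of equality.
\item If $\Gamma$ is a nontrivial finite reflection group and $\chi=\det$, then $G_\Gamma=|\Gamma|G$, $\M_\Gamma=\varnothing$ and $\kappa_\Gamma=|\Gamma|\kappa$.
\item For vortices $e^{i\ell\theta}v(r,x_3)$ with $\ell\ne0$, one has $G_\Gamma\ge\sqrt{10}\,|\ell|G$ and $\M_\Gamma\ne\varnothing$.
\end{enumerate}
\end{proposition}

Thus a single relation $u_0(\gamma x)=\zeta u_0(x)$, with $\gamma\in O(3)$ and $\zeta\ne1$, gives scattering throughout the closed range
\[
 E(u_0)\le2E(W),\qquad A(u_0)\le2A(W).
\]
For data odd in one coordinate, the factor $2$ is optimal.

\paragraph{Relation to earlier work.}
Scattering below $W$ is due to Kenig and Merle \cite{KM} for radial data. Radial symmetry was removed in \cite{KV} for dimensions at least five, in \cite{Dodson} for dimension four, and in \cite{SZ,CH} for dimension three. Duyckaerts and Merle \cite{DM} classified radial solutions at energy $E(W)$. Chen and Wang \cite{ChW} did so for general three-dimensional data with $A(u_0)\le G$. For the trivial character, parts (1) and (2) of Theorem~\ref{thmB} are therefore contained in the preprints \cite{SZ,CH,ChW}. We use those results and do not reprove them. Results above $E(W)$ include \cite{NR}, for radial data slightly above the threshold, and \cite{DR}, under conditions on the variance.

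The closest predecessor of Theorem~\ref{thmA} is \cite{DM2}. It finds the leading logarithm for the wave equation and, with a sketched proof, for radial solutions of \eqref{NLS}. Our treatment of the leading term follows its exit-time strategy. To our knowledge, the constant term and the description of the extremal solution are new even for radial data. Existence and uniqueness of nonlinear Strichartz maximizers were studied in \cite{DMR} for small mass-critical solutions.

The use of a group to raise the threshold, with an induction over subgroups, comes from Inui's work \cite{Inui} on the energy-subcritical equation. Odd threshold solutions in one dimension are treated in \cite{GI}. The role of orbit cardinalities in Sobolev constants is classical \cite{HV}.

We do not identify the constant term for nontrivial characters, or the extremal solutions far below the threshold.

\paragraph{The obstacles in a general class.}
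Equivariant minimizers are not explicit. They may be complex valued or degenerate, and a minimizing sequence may split into several distant copies of a minimizer for a subgroup. Modulation around a known kernel is then unavailable. In addition, the center of a compact solution can drift along the subspace fixed by $\Gamma$. The phase reduction in \cite{SZ,CH} accommodates drift by passing to $|u|$, which leaves the symmetry class and loses its larger Sobolev constant.

\paragraph{The gradient gap and the transverse virial.}
All local estimates are expressed through the gap $\delta=G_\Gamma-A(u)$. Nonnegativity of the Sobolev deficit gives $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta$. A comparison with the surface $A=G_\Gamma$ shows that the two hyperbolic modes have total size comparable to $\delta$. These facts replace nondegeneracy. For rigidity, we use a virial weight depending only on the directions moved by $\Gamma$. It does not see the drift, and a nontrivial character supplies the Hardy inequality that makes it finite.

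\paragraph{The second term and concavity.}
A solution passing close to $W$ shadows $W^-$ on the way in and its time reversal on the way out. The shadowing estimate also holds for complexified data, so the resulting expansion of $S$ can be differentiated twice. On a slice transverse to the symmetries, maximizing $S$ becomes a strictly concave problem. Uniqueness then forces radial symmetry.

\paragraph{Conventions.}
Function spaces are regarded as real vector spaces. We write $\langle f,g\rangle:=\re\int f\bar g$ and $(f,g):=\langle\nabla f,\nabla g\rangle$. The norms of $\dot H^1$, $\dot H^{-1}$ and $L^p$ are $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_p$. With $E'(f)=-\Delta f-F(f)$, equation \eqref{NLS} reads $u_t=-iE'(u)$. The size $S(f)$ of a datum is the size of its solution. The subspace fixed by a group $H$ is $\Fix H$. Constants may depend on the symmetry class.

\paragraph{Organization.}
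Section~2 contains the variational estimates and the compactness reduction. Section~3 describes the flow near an extremal pair. Section~4 proves the classification, and Section~5 the asymptotics and the extremal problem.

\section{Equivariant Thresholds and Compactness Reduction}
\subsection{Quoted results}\label{quoted}
\emph{Local theory} \cite{CW,KM,KV}. Energy is conserved, and so is mass when it is finite. A solution is forward global and scatters forward exactly when $S_+<\infty$. Each element of $\dot H^1$ is the scattering state of a unique solution near $t=+\infty$. For bounded data, $S_+$ is small whenever the free evolution has small size on $[0,\infty)$. The same statements hold backward.

\emph{Stability} \cite{KM,TV}. Let $\tilde u$ be bounded by $M$ in $L^\infty_t\dot H^1\cap L^{10}_{t,x}$ on an interval $J\ni t_0$. If
\[
 \beta:=\|u(t_0)-\tilde u(t_0)\|+\|\nabla(i\tilde u_t+\Delta\tilde u+F(\tilde u))\|_{L^2(J;L^{6/5})}
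\]
is small in terms of $M$, then $u$ exists on $J$ and is within $C_M\beta$ of $\tilde u$ in those norms. A solution of finite size on $J$ is obtained by finitely many contractions with a polynomial nonlinearity. Near its datum, the solution on $J$ and the size $S_J$ are therefore real-analytic functions of the datum.

\emph{Profiles} \cite{Keraani,KM,KV}. A bounded sequence of data whose nonlinear profiles all have finite size has eventually bounded size. We use the contrapositive. If $u_n(0)$ is bounded and $S(u_n)\to\infty$, then along a subsequence there are $\lambda_n$, $x_n$, times $t_n\equiv0$ or $t_n\to\pm\infty$, a function $\phi$, and a solution $v$ with
\begin{equation}\label{badprofile}
 \begin{gathered}
 e^{-it_n\Delta}\bigl[\lambda_n^{1/2}u_n(0,\lambda_n(\cdot+x_n))\bigr]\rightharpoonup\phi,\\
 \|v(t_n)-e^{it_n\Delta}\phi\|\to0,\qquad S(v)=\infty.
 \end{gathered}
\end{equation}
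Likewise, a bounded sequence not tending to zero in $L^6$ has a subsequence with a nonzero weak limit after dilation and translation \cite{Gerard}.

\emph{The trivial character} \cite{SZ,CH,ChW}. If $E(u_0)\le E(W)$, $A(u_0)\le G$ and $S(u)=\infty$, then $u$ is $W$, $W^-$ or $\overline{W^-(-t)}$, up to phase, scaling and spacetime translation.

\emph{Elliptic facts.} The inequality $V\le G^{-2}A^3$ is strict except on multiples of dilates and translates of $W$ \cite{Aubin,Talenti}. The kernel of $E''(W)$ is spanned by $iW$, $x\cdot\nabla W+W/2$ and the $\partial_jW$ \cite{BE,DM}. An $\dot H^1$ function solving $-\Delta Q=F(Q)$ on an open set is smooth there \cite{BK}. For an entire solution, the same fact applied to its Kelvin transform gives $|\nabla^jQ|\le C_j(1+|x|)^{-1-j}$.

\subsection{The gradient gap}
For $f\in X_\Gamma$, define
\[
 \delta(f):=G_\Gamma-A(f),\qquad d(f):=G_\Gamma/3-E(f).
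\]
Along a solution we abbreviate $\delta(u(t))$ to $\delta(t)$. The definitions give
\begin{equation}\label{algebra}
 V=G_\Gamma-3\delta+6d,\qquad\text{and}\qquad E\ge A/3\ \text{ when }A\le G_\Gamma.
\end{equation}

\begin{lemma}[Gap estimates]\label{gap}
For $f\in\Pp_\Gamma$,
\begin{equation}\label{gapbound}
 d(f)\le\delta(f)^2/(2G_\Gamma),\qquad\|E'(f)\|_*\le C\delta(f).
\end{equation}
The set $\Pp_\Gamma\cap\{\delta=0\}=\M_\Gamma$ consists of stationary solutions, and $\Pp_\Gamma\setminus\M_\Gamma$ is invariant. Every solution in $\Pp_\Gamma$ satisfies
\begin{equation}\label{speed}
 \|u(t)-u(s)\|_*\le C\Bigl|\int_s^t\delta\Bigr|.
\end{equation}
\end{lemma}
\begin{proof}
The deficit $D:=G_\Gamma^{-2}A^3-V$ is nonnegative on $X_\Gamma$. By \eqref{algebra},
\[
 D=3\delta^2/G_\Gamma-\delta^3/G_\Gamma^2-6d.
\]
This gives the first bound, together with $D(f)\le3\delta^2/G_\Gamma$. Since $D\ge0$ and $D''$ is bounded on bounded sets, Taylor's formula gives $\|D'(f)\|_*^2\le CD(f)$. It suffices here to test on $X_\Gamma$, because $(-\Delta)^{-1}D'(f)\in X_\Gamma$. The identity
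\[
 D'(f)=6E'(f)+6\bigl(1-A(f)^2/G_\Gamma^2\bigr)\Delta f
\]
proves the second bound. If $\delta=0$, then $d=0$, $V=G_\Gamma$ and $E'=0$. Invariance follows from continuity and uniqueness. Integrating $u_t=-iE'(u)$ gives \eqref{speed}.
\end{proof}

\subsection{Orbits of profiles}
Let $H\subset\Gamma$ be a closed subgroup of finite index $k$. A sequence $y_n\in\Fix H$ is \emph{separating} if $|\gamma y_n-y_n|\to\infty$ for every $\gamma\in\Gamma\setminus H$. Such a sequence exists exactly when $H$ is the stabilizer of a point. For $\phi\in X_H$, put
\[
 \Pi_n\phi(x):=\sum_{\gamma H\in\Gamma/H}\chi(\gamma)\,\phi(\gamma^{-1}x-y_n)\in X_\Gamma.
\]
The $k$ centers $\gamma y_n$ move apart. Hence $A(\Pi_n\phi)\to kA(\phi)$ and $V(\Pi_n\phi)\to kV(\phi)$, so that
\begin{equation}\label{index}
 G_\Gamma\le kG_H.
\end{equation}
If a solution $v$ in $X_H$ has finite size on $J$, then $\nabla[F(\Pi_nv)-\Pi_nF(v)]\to0$ in $L^2(J;L^{6/5})$. This follows by approximating $v$ with compactly supported functions in $L^{10}_t\dot W^{1,30/13}_x$. Stability then gives, for either sign,
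\begin{equation}\label{superpose}
 u_n(0)-\Pi_n\phi\to0,\quad S_\pm(\phi)<\infty
 \quad\Longrightarrow\quad\limsup_nS_\pm(u_n)<\infty.
\end{equation}

\begin{lemma}\label{orbits}
Let $f_n\in X_\Gamma$ be bounded, with $f_n(\cdot+x_n)\rightharpoonup\phi\ne0$. After passing to a subsequence and translating $\phi$, there are $H$ and a separating sequence such that $\phi\in X_H$ and
\[
 r_n:=f_n-\Pi_n\phi
\]
tends weakly to zero when recentered at any $\gamma y_n$. In particular,
\[
 A(f_n)=kA(\phi)+A(r_n)+o(1),\qquad V(f_n)=kV(\phi)+V(r_n)+o(1).
\]
\end{lemma}
\begin{proof}
Choose a subspace $Y$ of least dimension with $\liminf\operatorname{dist}(x_n,Y)<\infty$, and let $y_n$ be the projection of $x_n$ on $Y$. Along a subsequence $x_n-y_n$ converges, so we may assume $x_n=y_n$. Let $H$ be the subgroup fixing $Y$ pointwise. Then $\phi\in X_H$. For $\gamma\notin H$, minimality gives
\[
 |\gamma y_n-y_n|\ge c_\gamma\operatorname{dist}\bigl(y_n,Y\cap\ker(\gamma-I)\bigr)\to\infty.
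\]
Moreover $f_n(\cdot+\gamma y_n)\rightharpoonup\chi(\gamma)\phi(\gamma^{-1}\cdot)$. Distinct cosets thus produce asymptotically orthogonal copies of $\phi$, and boundedness makes the index finite. The expansions follow from weak convergence and the Brezis--Lieb lemma at each center.
\end{proof}

We apply this first to the Sobolev quotient and then to the flow.

\begin{lemma}\label{minimizing}
If $f_n\in X_\Gamma$ and $A(f_n),V(f_n)\to G_\Gamma$, then, after extraction and dilation, $f_n-\Pi_nQ\to0$ for an extremal pair $(H,Q)$. In particular, extremal pairs exist.
\end{lemma}
\begin{proof}
Extract a nonzero weak limit $\phi$, apply Lemma~\ref{orbits}, and put $a:=kA(\phi)\in(0,G_\Gamma]$. The Sobolev inequalities of $X_H$ and $X_\Gamma$ yield
\[
 G_\Gamma\le\frac{a^3}{(kG_H)^2}+\frac{(G_\Gamma-a)^3}{G_\Gamma^2}.
\]
By \eqref{index}, this forces $a=G_\Gamma=kG_H$. Hence $r_n\to0$ and $\phi\in\M_H$.
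\end{proof}

\begin{lemma}[Dynamical compactness]\label{PS}
Let $0<\sigma\le1$. Assume that, for every closed $H\subset\Gamma$ of finite index, all solutions in $\Pp_H$ with $E<\sigma G_H/3$ have finite size. Let $u_n$ be solutions in $\Pp_\Gamma$ with
\[
 \limsup E(u_n)\le\sigma G_\Gamma/3,\qquad S(u_n)\to\infty,\qquad\liminf S_\pm(u_n)>0.
\]
After extraction and dilation, $u_n(0)-\Pi_n\phi\to0$, where
\[
 kG_H=G_\Gamma,\qquad\phi\in\Pp_H,\qquad E(\phi)=\sigma G_H/3,\qquad S(\phi)=\infty.
\]
For either sign, $S_\pm(u_n)\to\infty$ implies $S_\pm(\phi)=\infty$.
\end{lemma}
\begin{proof}
Take the profile \eqref{badprofile} and dilate so that $\lambda_n=1$. Lemma~\ref{orbits}, applied to $e^{-it_n\Delta}u_n(0)$, gives $u_n(0)=\Pi_ne^{it_n\Delta}\phi+r_n$ with $r_n\in X_\Gamma$ and
\[
 A(u_n(0))=kA(\phi)+A(r_n)+o(1),\qquad E(u_n)=kE(v)+E(r_n)+o(1).
\]
When $|t_n|\to\infty$, the second identity uses $\|e^{it_n\Delta}\phi\|_6\to0$, and $E(v)=A(\phi)/2$. For large $n$, \eqref{algebra} gives $E(r_n)\ge A(r_n)/3$. Therefore
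\begin{equation}\label{PSchain}
 kE(v)+\tfrac13\limsup A(r_n)\le\sigma G_\Gamma/3\le\sigma kG_H/3.
\end{equation}
By uniqueness, $v$ takes values in $X_H$. It lies in $\Pp_H$, since $A(\phi)\le G_H$ always, and $A(v(t_n))\to2E(v)<G_H$ if $|t_n|\to\infty$. As $S(v)=\infty$, the hypothesis gives $E(v)\ge\sigma G_H/3$. Thus \eqref{PSchain} consists of equalities and $r_n\to0$.

If $t_n\to\pm\infty$, the free evolution of $u_n(0)$ has vanishing size on the corresponding half-line, so $S_\pm(u_n)\to0$. This is excluded, and $t_n\equiv0$. The last assertion is \eqref{superpose}.
\end{proof}

\subsection{Values of the threshold}
\begin{proof}[Proof of Proposition~\ref{values}]
\emph{1. A nontrivial character.} We use the nodal splitting familiar from the second Yamabe invariant \cite{AH}. Let $0\ne f\in X_\Gamma$. Let $\mu_1\ge\mu_2$ be the two largest eigenvalues of the compact form $\int|f|^4\phi^2$ on real-valued $\dot H^1$, with eigenfunctions $\phi_1,\phi_2$. Positivity of $(-\Delta)^{-1}$ makes $\mu_1$ simple and allows $\phi_1>0$. Hence $\phi_1$ is $\Gamma$-invariant, and $\int|f|^4f\phi_1=0$. Applying the minimax principle to $\re f$ and $\im f$ gives $V(f)\le\mu_2A(f)$.

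The function $\phi_2$ changes sign, so neither of its parts $\phi_2^\pm$ is a Sobolev optimizer. Testing its equation with them gives
\[
 \mu_2A(\phi_2^\pm)=\int|f|^4(\phi_2^\pm)^2
 <\Bigl(G^{-1}\int_{\{\pm\phi_2>0\}}|f|^6\Bigr)^{2/3}A(\phi_2^\pm).
\]
Thus $V(f)>2G\mu_2^{3/2}$, and $A(f)^{3/2}V(f)^{-1/2}>2G$.

\emph{2. Reflection groups.} A nonzero $f\in X_\Gamma$ has zero trace on every mirror. Its restriction to each of the $|\Gamma|$ chambers belongs to $\dot H^1$ and is not an optimizer. Hence $A(f)^{3/2}V(f)^{-1/2}>|\Gamma|G$. The matching upper bound is \eqref{index} with $H$ trivial. Point stabilizers in a reflection group are reflection groups, so only the trivial one has a minimizer. This gives $\kappa_\Gamma=|\Gamma|\kappa$.

\emph{3. Vortices.} Replacing $v$ by $|v|$ does not increase the quotient of $f=e^{i\ell\theta}v$, so take $v\ge0$. Then $\re f=v\cos\ell\theta$ is odd under a reflection group of order $2|\ell|$, and
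\[
 A(\re f)=\tfrac12A(f),\qquad V(\re f)=\tfrac5{16}V(f).
\]
Step~2 gives the lower bound. The rotation group is connected, so every extremal pair has $H=\Gamma$.
\end{proof}

\section{Hyperbolic Passage Near an Extremal Pair}
\subsection{The real eigenvalue}
Fix $Q\in\M_H$, and set
\[
 L:=E''(Q)=-\Delta-F'(Q),\qquad q(h,h'):=\langle Lh,h'\rangle,\qquad q(h):=q(h,h).
\]
The stationary equation gives $q(Q,h)=-4(Q,h)$. The second variation of the deficit on $X_H$ gives
\begin{equation}\label{indexone}
 q(h)+4G_H^{-1}(Q,h)^2\ge0\qquad(h\in X_H).
\end{equation}
Cauchy--Schwarz for this nonnegative form implies
\begin{equation}\label{cone}
 h\in X_H,\quad q(h)\le0\quad\Longrightarrow\quad\|Lh\|_*\le C|(Q,h)|.
\end{equation}
Finally, $\|h\|^2\le q(h)+C\|h\|_2^2$ and $\|h\|_2^2\le\|h\|\|h\|_*$ yield
\begin{equation}\label{elliptic}
 \|h\|\le C(\|Lh\|_*+\|h\|_*).
\end{equation}
The last estimate uses only the bound on $\|Q\|_\infty$.

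\begin{lemma}[Hyperbolic modes]\label{spectral}
There are a unique $\omega=\omega(H,Q)>0$ and unique $\Y_\pm\in X_H\cap L^2$ with
\[
 -iL\Y_\pm=\pm\omega\Y_\pm,\qquad(Q,\Y_+)=(Q,\Y_-)>0,\qquad q(\Y_+,\Y_-)=-1.
\]
They satisfy $q(\Y_\pm)=0$, and $-iL$ has no other nonzero real eigenvalue on $X_H\cap L^2$.
\end{lemma}
\begin{proof}
\emph{1. A massive regularization.} For small $\tau>0$, consider $q(h)+\tau\|h\|_2^2$ on $X_H\cap L^2$. This form is negative on a truncation of $Q$. By \eqref{indexone}, it is positive definite on the hyperplane $(Q,h)=0$. It is therefore nondegenerate with Morse index one. The compact operators
\[
 K_\mu:=(-\Delta+\tau-i\mu)^{-1}F'(Q),\qquad\mu\ge0,
\]
depend continuously on $\mu$ and have $H^1$ operator norm at most $C/\mu$. The Leray--Schauder degree of $I-K_\mu$ is $-1$ at $\mu=0$ and $1$ for $\mu>C$. Hence there are $\mu=\mu_\tau\in(0,C]$ and $Y\ne0$ with
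\[
 p:=LY=(i\mu-\tau)Y.
\]
Since $q(Y)=-\tau\|Y\|_2^2<0$, we may normalize $(Q,Y)=1$. Then \eqref{indexone} and \eqref{cone} give, uniformly in $\tau$,
\[
 \tau\|Y\|_2^2\le C,\qquad\|p\|_*\le C,\qquad\langle p,Q\rangle=-4.
\]

\emph{2. A lower bound for $\mu_\tau$.} Let $a\in C_c^\infty$ be real and equal to $|x|^2/2$ on the unit ball. Put $a_R:=R^2a(\cdot/R)$. Then
\[
 L(ia_RQ)=-i\phi_R,\qquad\phi_R:=2\nabla a_R\cdot\nabla Q+(\Delta a_R)Q.
\]
The decay of $Q$ gives $\phi_R\to2(x\cdot\nabla Q+Q/2)+2Q$ in $\dot H^1$. The first summand lies in $\ker L$ by scaling. We can thus fix $R$, independently of $\tau$, with $\langle p,\phi_R\rangle\le-4$. Symmetry of $L$ gives $\langle p,ia_RQ\rangle=\langle iY,\phi_R\rangle$, that is,
\[
 (\mu^2+\tau^2)\langle p,ia_RQ\rangle=\mu\langle p,\phi_R\rangle-\tau\langle ip,\phi_R\rangle.
\]
Consequently $\mu\le C(\mu^2+\tau)$. Suppose $\mu_\tau\to0$ along a sequence $\tau\to0$. Then $\mu\le C\tau$, and
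\[
 \|p\|_2\le C\tau\|Y\|_2\le C\tau^{1/2}.
\]
This contradicts $\langle p,\phi_R\rangle\le-4$. Hence $\mu_\tau\ge c$, and $Y$ is bounded in $\dot H^{-1}$. By \eqref{elliptic}, it is also bounded in $\dot H^1$. A weak limit satisfies $LY=i\omega Y$ and $(Q,Y)=1$ for some $\omega>0$.

The operator $L-i\omega$, from $X_H\cap L^2$ to its dual, is Fredholm of index zero. Its adjoint is $L+i\omega$, so $-\omega$ is an eigenvalue as well.

\emph{3. Uniqueness and normalization.} If $LY=i\mu Y$ with $Y\ne0$ and $\mu\in\R\setminus\{0\}$, then $q(Y)=0$. By \eqref{cone}, we may normalize $(Q,Y)=1$. For two such eigenpairs,
\[
 q(Y,Y')=\mu\langle iY,Y'\rangle=-\mu'\langle iY,Y'\rangle.
\]
Thus $q(Y,Y')=0$ when $\mu\mu'>0$. Whenever $q(Y,Y')\ge0$, \eqref{cone} applied to $Y-Y'$ gives $\mu Y=\mu'Y'$, and therefore $\mu=\mu'$ and $Y=Y'$. There is thus one normalized eigenpair of each sign, and the $q$-product of the two eigenfunctions is negative. A common positive factor completes the normalization.
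\end{proof}

For $Q=W$ and the trivial group, uniqueness shows that $\Y_\pm$ are radial and $\Y_+=\overline{\Y_-}$.

\subsection{Passage estimates}
The next proposition plays the role of the ejection lemmas in \cite{DM2,NR}. It requires no information about $\ker L$.

\begin{proposition}[Passage]\label{passage}
Let $(H,Q)$ be an extremal pair, fix a separating sequence, and put $Q_n:=\Pi_nQ$. There is $C$, depending only on the pair, such that the following holds for small $\eta$ and $n\ge n(\eta)$. If $u$ is a solution in $\Pp_\Gamma$ with $\|u(t)-Q_n\|\le\eta$ on $[a,b]$, then, for $s,t\in[a,b]$,
\begin{gather}
 \delta(t)\le C\delta(a)e^{-(\omega-C\eta)(t-a)}+C\delta(b)e^{-(\omega-C\eta)(b-t)},\label{decay}\\
 \delta(t)\le C\delta(s)e^{(\omega+C\eta)|t-s|},\label{growth}\\
 \|u(b)-u(a)\|\le C(\delta(a)+\delta(b)),\label{displacement}\\
 \bigl|S_{[a,b]}(u)-k\|Q\|_{10}^{10}(b-a)\bigr|\le C\eta(b-a+1).\label{localsize}
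\end{gather}
\end{proposition}
\begin{proof}
\emph{1. Separated copies.} Put $Y_n^\pm:=\Pi_n\Y_\pm$, $Y_n:=Y_n^++Y_n^-$ and $L_n:=E''(Q_n)$. Products of functions with different centers tend to zero, so
\begin{gather*}
 \|L_nY_n^\pm\mp i\omega Y_n^\pm\|_*\to0,\qquad\langle L_nY_n,Y_n\rangle\to-2k,\qquad(Q_n,Y_n)\to2k(Q,\Y_+),\\
 A(Q_n)\to G_\Gamma,\qquad\|\nabla E'(Q_n)\|_{6/5}\to0,\qquad\|Q_n\|_{10}^{10}\to k\|Q\|_{10}^{10}.
\end{gather*}
Take $n$ so large that all these errors are below $\eta$. Stability about the time-independent function $Q_n$, on intervals of length at most one, gives \eqref{localsize}. The other estimates are trivial for stationary $u$, so assume $\delta>0$.

\emph{2. The modes control the gap.} Define $\alpha_\pm(t):=\langle E'(u(t)),Y_n^\mp\rangle$. We claim that
\begin{equation}\label{modes}
 c\delta\le\alpha_++\alpha_-\le|\alpha_+|+|\alpha_-|\le C\delta.
\end{equation}
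The upper bound is \eqref{gapbound}. Since $(u,Y_n)\ge c$ and $\delta\le C\eta$, there is $r>0$, comparable to $\delta$, with $A(u+rY_n)=G_\Gamma$. By \eqref{algebra}, $E(u+rY_n)\ge G_\Gamma/3\ge E(u)$. Taylor's formula now gives
\[
 0\le r(\alpha_++\alpha_-)-(k+O(\eta))r^2,
\]
which is the lower bound.

\emph{3. Unit time steps.} Let $h:=u(t)-u(s)$. Then
\[
 \|E'(u(t))-E'(u(s))-L_nh\|_*\le C\eta\|h\|.
\]
Combining \eqref{elliptic} for $L_n$ with Lemma~\ref{gap} and absorbing this error yields
\begin{equation}\label{increment}
 \|h\|\le C\Bigl(\delta(s)+\delta(t)+\Bigl|\int_s^t\delta\Bigr|\Bigr).
\end{equation}
Suppose $|t-s|\le1$, and let $\bar\delta$ be the maximum of $\delta$ between $s$ and $t$. Since $h=-i\int_s^tE'(u)$,
\[
 \alpha_\pm(t)-\alpha_\pm(s)=\langle h,L_nY_n^\mp\rangle+O(\eta\bar\delta)
 =\pm\omega\int_s^t\alpha_\pm+O(\eta\bar\delta).
\]
The same holds at all intermediate times. Gronwall's inequality and \eqref{modes} give $\bar\delta\le C\delta(s)+C\eta\bar\delta$. Therefore
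\begin{equation}\label{unitstep}
 \delta(t)\le C\delta(s),\qquad
 \alpha_\pm(t)=e^{\pm\omega(t-s)}\alpha_\pm(s)+O(\eta\delta(s))\qquad(|t-s|\le1).
\end{equation}

\emph{4. Iteration.} In one unit step, $|\alpha_+|+|\alpha_-|$ grows by a factor at most $e^\omega+C\eta$. This proves \eqref{growth}. The positive function $\alpha:=\alpha_++\alpha_-$ satisfies
\[
 \alpha(t+1)+\alpha(t-1)\ge2\cosh(\omega')\,\alpha(t),\qquad\omega':=\omega-C\eta.
\]
Let $a',b'$ be the endpoints of the grid $(t+\mathbb Z)\cap[a,b]$. The discrete maximum principle gives
\[
 \alpha(t)\le\alpha(a')e^{-\omega'(t-a')}+\alpha(b')e^{-\omega'(b'-t)}.
\]
Together with \eqref{modes} and \eqref{unitstep}, this is \eqref{decay}. Integrating \eqref{decay} in \eqref{increment} gives \eqref{displacement}.
\end{proof}

\subsection{The converging orbit}
Let $Q\in\M_\Gamma$. The linearized flow $\U(t)$ solves $h_t=-iLh$ and preserves $q$, as one sees by differentiating energy conservation twice at $Q$. It leaves invariant the splitting
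\[
 X_\Gamma=\R\Y_+\oplus\R\Y_-\oplus X_0,\qquad X_0:=\{h:q(h,\Y_\pm)=0\}.
\]
By \eqref{indexone}, $q$ is not negative definite on any plane. Since $q(\Y_++\Y_-)<0$, it follows that $q\ge0$ on $X_0$. Cauchy--Schwarz gives $\|Lh\|_*^2\le Cq(h)$ there. For $h\in X_0$, conservation of $q$ then bounds $\|L\,\U(t)h\|_*$ by $C\|h\|$, and hence $\|\U(t)h-h\|_*$ by $C|t|\|h\|$. With \eqref{elliptic}, we obtain
\begin{equation}\label{linear}
 \|\U(t)h\|\le C(1+|t|)\|h\|\quad(h\in X_0),\qquad\|\U(t)\|\le Ce^{\omega|t|}.
\end{equation}
Near $Q$, the time-one map of \eqref{NLS} has the form
\begin{equation}\label{timeone}
 \Phi(Q+h)=Q+\U(1)h+N(h),\qquad\|N(h)-N(h')\|\le C(\|h\|+\|h'\|)\|h-h'\|,
\end{equation}
with $N(0)=0$.

\begin{lemma}\label{stable}
There is a solution $Q^-$ in $\Pp_\Gamma$ with
\begin{equation}\label{Qminus}
 Q^-(t)=Q-e^{-\omega t}\Y_-+O(e^{-2\omega t})\quad\text{in }\dot H^1\qquad(t\to+\infty).
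\end{equation}
Every nonstationary solution in $\Pp_\Gamma$ that converges to $Q$ as $t\to+\infty$ is a time translate of $Q^-$.
\end{lemma}
\begin{proof}
We use the Lyapunov--Perron method. Let $u$ be a solution in $X_\Gamma$ with $h_j:=u(j)-Q=O(e^{-3\omega j/4})$. The sequence $h_j+\sum_{l\ge j}\U(j-1-l)N(h_l)$ is an exponentially decaying orbit of $\U(1)$. By \eqref{linear}, it lies in $\R\Y_-$. Thus, for some $\xi\in\R$,
\[
 h_j=-\xi e^{-\omega j}\Y_--\sum_{l\ge j}\U(j-1-l)N(h_l).
\]
For each $\xi$ and all large $j_0$, the right side is a contraction on the set $\sup_{j\ge j_0}e^{2\omega j/3}\|h_j\|\le1$. Substituting its fixed point twice gives $h_j=-\xi e^{-\omega j}\Y_-+O(e^{-2\omega j})$. Smooth dependence on the datum extends this expansion to noninteger times.

Each $\xi$ therefore corresponds to exactly one solution $U^\xi$ with the stated decay. Uniqueness gives $U^0=Q$ and $U^\xi(t+s)=U^{\xi e^{-\omega s}}(t)$. All these solutions have energy $E(Q)$, and
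\[
 \delta(U^\xi(t))=2\xi(Q,\Y_-)e^{-\omega t}+O(e^{-2\omega t}).
\]
Hence $U^\xi$ lies in $\Pp_\Gamma$ exactly when $\xi\ge0$. Set $Q^-:=U^1$.

If a solution in $\Pp_\Gamma$ converges to $Q$, apply Proposition~\ref{passage} with $Q_n=Q$ and let $b\to\infty$. This gives $\|u(t)-Q\|\le C\delta(t)\le Ce^{-3\omega t/4}$, so $u=U^\xi$ for some $\xi\ge0$.
\end{proof}

The local analysis is complete. It remains to show that every nonscattering solution reaches a minimizer.

\section{Transverse Positivity and the Threshold Classification}
\subsection{A virial estimate proportional to the gap}
In this subsection and the next, $\chi\not\equiv1$. Write $x=(x',x'')$ with $x''\in\Fix\Gamma$ and $x'$ in its orthogonal complement, of dimension $m\ge1$. Then
\begin{equation}\label{Hardy}
 \int\frac{|f|^2}{|x'|^2}\le4A(f)\qquad(f\in X_\Gamma).
\end{equation}
For $m=3$ this is Hardy's inequality. For $m=2$, the mean of $f$ on each circle about the fixed axis vanishes, and Wirtinger's inequality applies. For $m=1$, the group is generated by one reflection and $f$ is odd, so the half-line Hardy inequality applies.

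Let $\mathcal G$ be the group of maps
\[
 \mathcal T_{\lambda,y}f:=\lambda^{-1/2}f((\cdot-y)/\lambda),\qquad\lambda>0,\quad y\in\Fix\Gamma.
\]
A solution is \emph{compact} on an interval $J$ if there is a compact set $\K\subset\Pp_\Gamma\setminus\{0\}$ with
\[
 u(t)\in\mathcal T_{\lambda(t),y(t)}\K\qquad(t\in J).
\]

\begin{proposition}[Transverse virial]\label{virial}
If $u$ is compact on $[t_1,t_2]$, then
\begin{equation}\label{virialbound}
 \int_{t_1}^{t_2}\delta\le C_\K\Bigl(\sup_{[t_1,t_2]}\lambda^2\Bigr)\bigl(\delta(t_1)+\delta(t_2)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $u$ is not stationary, so $\delta(t)>0$.

\emph{1. Coercivity.} For $f\in\K$ with $\delta(f)>0$, put
\[
 A_\perp:=\|\nabla_{x'}f\|_2^2>0,\qquad K_\perp(f):=A_\perp-\tfrac m3V(f).
\]
We use the anisotropic dilation of \cite{CH,ChW}, which here commutes with $\Gamma$. With $s^2:=1+\delta/A_\perp$, the function $s^{m/2}f(sx',x'')\in X_\Gamma$ has $A=G_\Gamma$. Hence, by \eqref{algebra},
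\[
 (1+\delta/A_\perp)^mV(f)\le G_\Gamma\le V(f)+3\delta.
\]
For $m\ge2$, expansion gives $K_\perp\ge\delta V/(3A_\perp)$. For $m=1$, Proposition~\ref{values} gives $\M_\Gamma=\varnothing$. Then $\delta>0$ on $\K$ and the first inequality is strict, so $K_\perp>0$ on $\K$. In both cases compactness yields
\begin{equation}\label{coercive}
 K_\perp(u(t))\ge c_\K\,\delta(t).
\end{equation}

\emph{2. The localized identity.} Let $a$ be a smooth radial function on $\R^m$, equal to $|x'|^2/2$ for $|x'|\le1$ and zero for $|x'|\ge2$. Put $a_R:=R^2a(x'/R)$, $b:=a_R-|x'|^2/2$, and
\[
 Z(t):=\int\nabla a_R\cdot\im(\bar u\nabla u)=\langle E'(u),ia_Ru\rangle.
\]
By \eqref{Hardy}, $\|a_Ru\|\le CR^2$. Thus \eqref{gapbound} gives $|Z|\le CR^2\delta$. The virial identity is $Z'=2K_\perp(u)+\mathcal R(u)$, where
\[
 \mathcal R(f):=\int\Bigl(2\partial_{jl}b\,\re(\partial_jf\,\partial_l\bar f)-\tfrac12\Delta^2b\,|f|^2-\tfrac23\Delta b\,|f|^6\Bigr).
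\]
To justify it, first cut off $a_R$ in $x''$. The cutoff can be removed because $|u|^2+|\nabla u|^2+|u|^6$ is integrable on $\{|x'|\le2R\}$.

\emph{3. The exterior error.} For $f\in\Pp_\Gamma$, set $\Omega:=\{|x'|>R/2\}$ and
\[
 \vartheta:=\|\nabla f\|_{L^2(\Omega)}+\|f/|x'|\|_{L^2(\Omega)}+\|f\|_{L^6(\Omega)}.
\]
We claim that, when $\vartheta$ is small,
\begin{equation}\label{exterior}
 |\mathcal R(f)|\le C\vartheta\,\delta(f).
\end{equation}
Since $b=0$ for $|x'|\le R$, one has $|\mathcal R(f)|\le C\vartheta^2$. This settles the case $\delta\ge\vartheta$. If $\delta<\vartheta$, then \eqref{gapbound} and a contraction in $X_\Gamma$ solve
\[
 -\Delta z=\mathbf1_\Omega\bigl(F(f+z)-F(f)\bigr)-E'(f),\qquad\|z\|\le C\delta.
\]
The function $g:=f+z$ solves $-\Delta g=F(g)$ in $\Omega$ and is smooth there. In $\Omega$ it therefore satisfies
\begin{gather*}
 \partial_l\bigl[2\re(\partial_jg\,\partial_l\bar g)\bigr]=\partial_j\bigl(|\nabla g|^2-\tfrac13|g|^6\bigr),\qquad
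 \tfrac12\Delta|g|^2=|\nabla g|^2-|g|^6.
\end{gather*}
Testing these identities with $\partial_jb$ and $\Delta b$ gives $\mathcal R(g)=0$. The errors from a cutoff at infinity are bounded by tails of the integrable function $|\nabla g|^2+|g|^6+|g|^2/|x'|^2$. Finally, $|\mathcal R(f)-\mathcal R(g)|\le C(\vartheta+\|z\|)\|z\|$, which proves \eqref{exterior}.

\emph{4. Integration.} Take $R=R_0\sup\lambda$. Translations in $\Fix\Gamma$ preserve $\Omega$, so $\vartheta$ is uniformly small when $R_0=R_0(\K)$ is large. Then \eqref{coercive} and \eqref{exterior} give $Z'\ge c_\K\delta$. Integrate and use $|Z|\le CR^2\delta$.
\end{proof}

\subsection{Rigidity of compact solutions}
As in the radial argument of \cite{DM}, we combine \eqref{virialbound} with a bound on the variation of the scale.

\begin{proposition}\label{rigidity}
If $u$ is compact on its forward lifespan $[0,T_+)$, then $T_+=\infty$ and $u(t)$ converges in $\dot H^1$ to an element of $\M_\Gamma$.
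\end{proposition}
\begin{proof}
Assume $u$ is not stationary. We use repeatedly that $\mathcal T_{\lambda_n,y_n}f_n\rightharpoonup0$ when $f_n\in\K$ and the parameters leave every compact set. In particular, $\mathcal G\K$ is closed.

\emph{1. Variation of the scale.} There are $M,c>0$ such that $\lambda(t)\ge M\lambda(s)$ implies $\|u(t)-u(s)\|_*\ge c\lambda(t)^2$. Otherwise, rescaling would produce a sequence in $\K$ and a weakly null sequence whose difference tends to zero in $\dot H^{-1}$, although $0\notin\K$. By \eqref{speed},
\begin{equation}\label{scale}
 \lambda(t)^2\le M^2\lambda(s)^2+C\Bigl|\int_s^t\delta\Bigr|.
\end{equation}

\emph{2. Finite endpoints.} Suppose $T_+<\infty$. Uniform local existence on $\K$ gives $\lambda(t)\to0$, so $u(t)\rightharpoonup0$ as $t\to T_+$. By \eqref{speed},
\[
 \|u(s)\|_2^2\le\|u(s)\|\,\|u(s)\|_*\le C(T_+-s).
\]
Mass conservation forces $u=0$, a contradiction. The same argument excludes a finite backward endpoint for a solution compact on its backward lifespan.

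\emph{3. The gap has infimum zero.} Suppose $\delta\ge c>0$. By \eqref{virialbound} and \eqref{scale}, there are $t_n\in[0,n]$ with $\lambda_n^2:=\lambda(t_n)^2\ge c'n$. Define
\[
 v_n(s):=\mathcal T_{\lambda_n,y(t_n)}^{-1}u(t_n+\lambda_n^2s).
\]
Along a subsequence, $v_n(0)\to v(0)\in\K$ and $\tau_n:=t_n/\lambda_n^2\to\tau<\infty$. Since $\lambda_n\to\infty$, one has $v_n(-\tau_n)\rightharpoonup0$. By stability, $-\tau$ is not in the lifespan of the nonzero solution $v$. At each negative time $s$ of that lifespan, $v(s)=\lim v_n(s)\in\mathcal G\K$. This contradicts Step~2.

\emph{4. Convergence.} Choose $t_1$ with $\delta(t_1)$ small. By \eqref{virialbound} and \eqref{scale},
\[
 \int_{t_1}^{t_2}\delta\le C\Bigl(\lambda(t_1)^2+\int_{t_1}^{t_2}\delta\Bigr)\bigl(\delta(t_1)+\delta(t_2)\bigr).
\]
Let $t_2\to\infty$ along a sequence with $\delta(t_2)\to0$. Absorption gives
\[
 \int_{t_1}^\infty\delta\le C\lambda(t_1)^2\delta(t_1).
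\]
By \eqref{speed}, $u(t)$ has a weak limit $Q$ with $\|Q-u(t_1)\|_*\le C\lambda(t_1)^2\delta(t_1)$. The possibly infinite norm $\|f\|_*$ is bounded below on $\K$, so $Q\ne0$ when $\delta(t_1)$ is small. The parameters $\lambda(t),y(t)$ must then remain in a compact set as $t\to\infty$. Hence the convergence is strong, and $\delta(Q)=0$.
\end{proof}

\subsection{Induction over subgroups}
The character is now arbitrary again.

\begin{proposition}\label{classification}
Let $u$ be a solution in $\Pp_\Gamma$.
\begin{enumerate}
\item[(a)] If $E(u)<G_\Gamma/3$, then $S(u)<\infty$.
\item[(b)] If $S_+(u)=\infty$, then $u$ is forward global and converges to an element of $\M_\Gamma$. The same holds backward.
\item[(c)] If $S_+(u)=S_-(u)=\infty$, then $u_0\in\M_\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\chi\equiv1$, then $W\in X_\Gamma$, so $G_\Gamma=G$ and the assertions are quoted in Section~\ref{quoted}. Otherwise, argue by induction on the number of components of $\Gamma$, for all characters at once. Proper closed subgroups of finite index have fewer components, so the assertions hold for them. Time reversal only conjugates the character.

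\emph{1. Below the threshold.} Let $\sigma\le1$ be maximal such that all solutions in $\Pp_\Gamma$ with $E<\sigma G_\Gamma/3$ have finite size. Small-data theory and \eqref{algebra} give $\sigma>0$. Suppose $\sigma<1$. Lemma~\ref{PS} is available at this level, and each application returns $H=\Gamma$ by assertion (a) for proper subgroups.

Apply it to solutions of infinite size whose energies tend to $\sigma G_\Gamma/3$, translated in time so that $S_\pm\ge1$. This gives a solution $v$ in $\Pp_\Gamma$ with energy $\sigma G_\Gamma/3$ and, say, $S_+(v)=\infty$. Apply it again to $v(t_n+\cdot)$ for arbitrary $t_n\to T_+(v)$. The forward orbit is precompact modulo $\mathcal G$, so $v$ is compact on its forward lifespan. Proposition~\ref{rigidity} gives $E(v)=G_\Gamma/3$, a contradiction. This proves (a).

\emph{2. No splitting at the threshold.} Let $S_+(u)=\infty$. For any $t_n\to T_+$, both sizes $S_\pm(u(t_n+\cdot))$ tend to infinity. Apply Lemma~\ref{PS} with $\sigma=1$, together with (c) for proper subgroups. Along a subsequence, one of two alternatives holds:
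\begin{itemize}
\item $u(t_n)$ converges modulo $\mathcal G$;
\item after dilation, $u(t_n)-Q_n\to0$ for an extremal pair with $k\ge2$. In this case $\delta(t_n)\to0$.
\end{itemize}
Suppose the second occurs. For any fixed $\psi$ and any $\mathcal T_n\in\mathcal G$,
\begin{equation}\label{onebubble}
 \liminf_n\|\mathcal T_n\psi-Q_n\|\ge\|Q\|.
\end{equation}
Indeed, along a further subsequence, $\mathcal T_n\psi$ tends weakly to zero when recentered at one of the $k$ centers.

Fix a small $\eta<\|Q\|$. Let $t_n'<t_n$ be the last time at which the solution, under the $n$th dilation, has distance $\eta$ from $Q_n$. By \eqref{onebubble} with $\psi=u(t)$ for each fixed $t$, these times exist and $t_n'\to T_+$. Estimate \eqref{displacement} gives $\liminf\delta(t_n')\ge c\eta$. This excludes the second alternative for $t_n'$, while \eqref{onebubble} excludes the first.

The first alternative thus holds for every sequence $t_n\to T_+$. Hence $u$ is compact on its forward lifespan, and Proposition~\ref{rigidity} proves (b).

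\emph{3. No connecting orbit.} If both sizes are infinite, (b) shows that the whole orbit is precompact and that $\delta(t)\to0$ as $|t|\to\infty$. Use \eqref{virialbound} with $\lambda\equiv1$ to obtain $\int_\R\delta=0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, except part (3)]
Proposition~\ref{classification} gives global existence and part (1). Together with Lemma~\ref{stable}, it gives part (2); backward scattering of $Q^-$ follows from (c).

For part (4), fix $a\in(G_\Gamma,G')$. Radial truncation and mollification show that $C_c^\infty\cap X_\Gamma$ is dense in $X_\Gamma$. Choose $u_0$ in this set with $A(u_0)=a$ and $V(u_0)$ close to $a^3/G_\Gamma^2$. Then $E(u_0)<G_\Gamma/3$, and \eqref{algebra} keeps $A(u(t))$ above $G_\Gamma$. Glassey's identity \cite{Glassey} gives
\[
 \frac{d^2}{dt^2}\int|x|^2|u|^2=16(3E-A)\le16(3E-G_\Gamma)<0,
\]
so the lifespan is finite.
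\end{proof}

\section{Growth of the Scattering Size and the Extremal Solution}
\subsection{The leading term in every class}
\begin{proof}[Proof of Theorem~\ref{thmB}(3)]
\emph{1. Solutions of large size.} Lemma~\ref{PS} and Proposition~\ref{classification} give the following implication for solutions in $\Pp_\Gamma$, after extraction and dilation:
\begin{equation}\label{middle}
 S_+(u_n),\,S_-(u_n)\to\infty\quad\Longrightarrow\quad
 u_n(0)-Q_n\to0,\quad\delta(u_n(0))\to0.
\end{equation}
Here $Q_n=\Pi_nQ$ for some extremal pair.

Let $d(u_n)>0$ and $S(u_n)\to\infty$. Translate time so that $S_+(u_n)=S_-(u_n)$. Then \eqref{middle} and \eqref{gapbound} give $d(u_n)\to0$ along the subsequence. Hence $\Ll_\Gamma(\eps)<\infty$.

\emph{2. The upper bound.} Fix a small $\eta$. Let $[a_n,b_n]\ni0$ be the maximal interval on which $\|u_n-Q_n\|\le\eta$. It is bounded by \eqref{localsize}. By \eqref{displacement}, the gap is at least $c\eta$ at both endpoints for large $n$. The sizes of $u_n$ on $(-\infty,a_n]$ and $[b_n,\infty)$ are therefore bounded, since otherwise \eqref{middle} would apply at an endpoint.

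At the midpoint, \eqref{gapbound} and \eqref{decay} give
\[
 d(u_n)\le Ce^{-(\omega-C\eta)(b_n-a_n)}.
\]
Insert this into \eqref{localsize} and let $\eta\downarrow0$. Along the subsequence,
\begin{equation}\label{upper}
 \limsup_n\frac{S(u_n)}{\log(1/d(u_n))}\le\frac{k\|Q\|_{10}^{10}}{\omega(H,Q)}.
\end{equation}

\emph{3. The lower bound.} Take any extremal pair and any $\eps_n\downarrow0$. Put $s_n:=\eps_n^{1/2}$ and $u_n(0):=(1-s_n)\Pi_nQ$. Since
\[
 kE((1-s)Q)=G_\Gamma\bigl(\tfrac13-2s^2+O(s^3)\bigr),\qquad2G_\Gamma>1,
\]
a sufficiently fast separating sequence ensures $d(u_n)\ge\eps_n$ and $0<\delta(u_n(0))\le Cs_n$. The gap is again at least $c\eta$ at the two exit times. Thus \eqref{growth} yields
\[
 (\omega+C\eta)(b_n-a_n)\ge\log(1/\eps_n)-C_\eta.
\]
By \eqref{localsize}, the lower limit of $\Ll_\Gamma(\eps)/\log(1/\eps)$ is at least $k\|Q\|_{10}^{10}/\omega(H,Q)$ for every extremal pair. By \eqref{upper}, applied to almost maximizing solutions, the upper limit is at most this quantity for some extremal pair. The limit therefore exists and the maximum is attained.
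\end{proof}

\subsection{An expansion that can be differentiated}
From now on the group is trivial and $Q=W$. Stability and \eqref{Qminus} show that the limit in \eqref{constants} exists, with
\begin{equation}\label{Wsize}
 S_{(-\infty,T]}(W^-)=\kappa\omega T+c_*/2+O(e^{-\omega T}).
\end{equation}

\begin{proposition}[Size near the saddle]\label{expansion}
Let $M\ge1$, $a_\pm\in[M^{-1},M]$, and $z\in X_0$ with $\|z\|\le M$. For small $s>0$, the datum
\[
 f:=W+s(z-a_+\Y_+-a_-\Y_-)
\]
has finite size, and
\[
 S(f)=\kappa\log\frac1{s^2a_+a_-}+c_*+O_M(s\log^2s),\qquad\|D^3S(f)\|\le C_Ms^{-3}.
\]
\end{proposition}
\begin{proof}
We estimate $S_+$. Conjugation interchanges $\Y_+$ and $\Y_-$ and gives the corresponding estimates for $S_-$.

\emph{1. The reference orbit.} Define $T$ by $e^{-\omega T}=sa_+$, and put $U(t):=\overline{W^-(T-t)}$. By \eqref{Qminus} and \eqref{Wsize},
\begin{equation}\label{reference}
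 U(0)=W-sa_+\Y_++O(s^2),\qquad S_+(U)=\kappa\log\frac1{sa_+}+\frac{c_*}2+O(s).
\end{equation}

\emph{2. Shadowing in the complexified space.} The maps $\Phi$ and $S_{[0,1]}$ are real analytic near $W$. They extend to bounded holomorphic maps on a ball in the complexification of the real space $\dot H^1$. Estimates \eqref{linear} and \eqref{timeone} remain valid there.

Fix a small $\eta=\eta(M)$, and let $J$ be the largest integer with $se^{\omega J}\le\eta$. For complexified $h_0$ with $\|h_0\|\le C_Ms$, set $h_j:=\Phi^j(W+h_0)-W$. Then
\[
 h_j=\U(j)h_0+\sum_{l<j}\U(j-1-l)N(h_l).
\]
Induction gives $\|h_j\|\le C_Mse^{\omega j}$ for $j\le J$, because the sum contributes at most $C_M(se^{\omega j})^2$. The differences $w_j:=W+h_j-U(j)$ therefore satisfy
\[
 \|w_j\|\le\|\U(j)w_0\|+C_Mse^{\omega j}\sum_{l<j}\|w_l\|.
\]
Summing over $j\le J$ and absorbing the factor $C_M\eta$ gives
\begin{equation}\label{shadow}
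 \sum_{j\le J}\|w_j\|\le2B(w_0),\qquad B(w_0):=\sum_{j\le J}\|\U(j)w_0\|.
\end{equation}

\emph{3. The remaining half-line.} The time $T-J$ stays in a compact interval. Thus $U(J)$ stays in a compact set of forward-scattering data. Around each of them, $S_+$ has a holomorphic extension to a ball, with uniform radius and bound. When $B(w_0)$ is small, the formula
\[
 S_+(W+h_0)=\sum_{j<J}S_{[0,1]}(W+h_j)+S_+(W+h_J)
\]
defines a holomorphic extension of $S_+$. By \eqref{shadow},
\begin{equation}\label{sizeLip}
 |S_+(W+h_0)-S_+(U)|\le C_MB(w_0).
\end{equation}

\emph{4. The two estimates.} For the datum $f$, one has $w_0=s(z-a_-\Y_-)+O(s^2)$. By \eqref{linear},
\[
 B(w_0)\le C_M(sJ^2+s^2e^{\omega J})\le C_Ms\log^2s.
\]
With \eqref{reference}, this gives the expansion. A complexified perturbation of $f$ of norm at most $rs$ changes $B$ by at most $Cr$. For a small fixed $r$, \eqref{sizeLip} therefore bounds $S_+-S_+(U)$ on the complex ball of radius $rs$ about $f$. Cauchy's estimate gives the bound on the third derivative.
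\end{proof}

\subsection{The concave maximization problem}
Let $P$ be the $\dot H^1$-orthogonal projection onto $(\ker L)^\perp$. Put
\[
 X_1:=X_0\cap(\ker L)^\perp,\qquad Z_\pm:=P\Y_\pm.
\]
Since $\ker L\subset X_0$, one has $(\ker L)^\perp=\R Z_+\oplus\R Z_-\oplus X_1$. The form $q$ is nonnegative on $X_0$ with null space $\ker L$, and it is a compact perturbation of $A$. Hence
\begin{equation}\label{nondeg}
 q(z)\ge c\|z\|^2\quad(z\in X_1),\qquad\|Lh\|_*\ge c\|h\|\quad(h\perp\ker L).
\end{equation}
Also $W\perp\ker L$, because $(W,h)=-q(W,h)/4$.

The kernel of $L$ is the tangent space to the orbit of $W$ under phase, dilation and translation. For $f$ near $W$, the implicit function theorem gives such a symmetry $g_f$ with $g_ff-W\perp\ker L$. Its parameters depend continuously on $f$ and are $O(\|f-W\|)$. Write $g_ff-W=(g_fW-W)+g_f(f-W)$ and apply $P$. Uniformly for $h$ in compact sets, this gives
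\begin{equation}\label{modulate}
 f=W+sh+o(s)\quad\Longrightarrow\quad g_ff=W+sPh+o(s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Finiteness of $\Ll$ is contained in Theorem~\ref{thmB}.

\emph{1. Maximization on a slice.} Let $s:=\eps^{1/2}$. For a small fixed $r$, consider
\[
 f_s(\rho,z):=W+s\bigl(z-\rho(Z_++Z_-)\bigr),\qquad\tfrac12\le\rho\le2,\quad z\in X_1,\quad\|z\|\le r.
\]
Since $(W,Z_\pm)>0$, these data have $A<G$ for small $s$. The energy is a polynomial, so
\[
 s^{-2}d(f_s(\rho,z))=\rho^2-\tfrac12q(z)+O(s)\quad\text{in }C^2.
\]
The constraint $d\ge\eps$ therefore reads $\rho\ge\rho_s(z)$, where
\[
 \rho_s(z)=\bigl(1+\tfrac12q(z)\bigr)^{1/2}+O(s)\quad\text{in }C^2.
\]
By Proposition~\ref{expansion},
\[
 \Sigma_s(\rho,z):=S(f_s(\rho,z))-\kappa\log(1/\eps)-c_*=-2\kappa\log\rho+O(s\log^2s),
\]
and $D^3\Sigma_s$ is uniformly bounded. Both statements hold on a fixed neighborhood of the parameter set. Taylor's formula for finite differences then gives $\Sigma_s\to-2\kappa\log\rho$ in $C^2$.

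In particular $\partial_\rho\Sigma_s<0$, so a maximum requires $\rho=\rho_s(z)$. Moreover,
\[
 \Sigma_s(\rho_s(z),z)\longrightarrow-\kappa\log\bigl(1+\tfrac12q(z)\bigr)\quad\text{in }C^2.
\]
By \eqref{nondeg}, the left side is uniformly concave on the closed ball $\|z\|\le r$ when $r$ and $s$ are small. It has a unique maximum point. The corresponding datum $f^\eps$ satisfies
\begin{equation}\label{slicevalue}
 d(f^\eps)=\eps,\qquad S(f^\eps)=\kappa\log(1/\eps)+c_*+O(\eps^{1/2}\log^2\eps).
\end{equation}
Conjugation and $O(3)$ preserve the slice, the energy and the size. Uniqueness makes $f^\eps$ real and radial.

\emph{2. Competitors at their smallest gap.} Let $\eps_n\to0$, and let $u_n$ be admissible for $\Ll(\eps_n)$ with $S(u_n)\ge S(f^{\eps_n})$. We show that a subsequence meets the slice after a symmetry.

By \eqref{middle}, $\inf_t\delta(u_n(t))\to0$. Scattering gives $\delta(u_n(t))\to G-2E(u_n)\ge G/3$ as $|t|\to\infty$, so the infimum is attained for large $n$. Translate time so that it equals $s_n:=\delta(u_n(0))>0$. By Lemma~\ref{minimizing} and modulation, we may assume that
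\[
 h_n:=u_n(0)-W\to0,\qquad h_n\perp\ker L.
\]
Now \eqref{nondeg} and \eqref{gapbound} give $\|h_n\|\le Cs_n+C\|h_n\|^2$. Thus
\[
 h_n=s_n(z_n-a_{+,n}Z_+-a_{-,n}Z_-)
\]
with $z_n$ bounded in $X_1$ and, along a subsequence, $a_{\pm,n}\to a_\pm$. Expansion of the energy gives
\begin{equation}\label{energyexp}
 \eps_n\le d(u_n)=s_n^2\bigl(a_+a_--\tfrac12q(z_n)+o(1)\bigr).
\end{equation}
Hence $a_+a_-\ge0$, while \eqref{modes} gives $a_++a_->0$.

If $z_n\to0$, differentiability of the flow gives, for some $\zeta\in\ker L$ and uniformly for $|t|\le1$,
\begin{equation}\label{linearlimit}
 u_n(t)=W+s_n\bigl(\zeta-a_+e^{\omega t}\Y_+-a_-e^{-\omega t}\Y_-\bigr)+o(s_n).
\end{equation}
In that case
\[
 \delta(u_n(t))/s_n\longrightarrow2(W,\Y_+)\bigl(a_+e^{\omega t}+a_-e^{-\omega t}\bigr),
\]
and minimality at $t=0$ forces $a_+=a_-$. If $a_+a_-$ were zero, \eqref{energyexp} would give $z_n\to0$ and hence $a_+=a_-=0$. Therefore both $a_\pm$ are positive.

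\emph{3. Competitors meet the slice.} Proposition~\ref{expansion} applies to $u_n(0)$. Comparison with \eqref{slicevalue} yields
\[
 s_n^2a_+a_-\le(1+o(1))\eps_n.
\]
Together with \eqref{energyexp}, this gives $z_n\to0$. Hence $a_+=a_-$ and $s_na_\pm/\eps_n^{1/2}\to1$. By \eqref{linearlimit} and \eqref{modulate}, uniformly for $|t|\le1$,
\[
 g_{u_n(t)}u_n(t)=W-\eps_n^{1/2}\bigl(e^{\omega t}Z_++e^{-\omega t}Z_-+o(1)\bigr).
\]
The exact coefficients of $Z_+$ and $Z_-$ are continuous in $t$, so they coincide at some $t_n\to0$. At that time the transformed solution lies on the slice of Step~1, with $(\rho,z)\to(1,0)$. It satisfies the energy constraint and has size at least $S(f^{\eps_n})$. It therefore equals $f^{\eps_n}$.

The sequences $\eps_n$ and $u_n$ were arbitrary. For all small $\eps$, every admissible solution with $S(u)\ge S(f^\eps)$ is thus a symmetry transform of the solution with datum $f^\eps$. Consequently $\Ll(\eps)=S(f^\eps)$, and \eqref{slicevalue} gives the asymptotic formula.
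\end{proof}

\end{document}
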